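\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbf R}

\title[A Short Proof of the Coherence and GCD Criterion]{A Short Proof of the Coherence and GCD Criterion for Formal Power Series and Witt Vector Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be the valuation ring of a complete nonarchimedean field $K$ with
value group $\RR$. Wang proved that spherical completeness of $K$ is
equivalent both to coherence and to the GCD property of $V[[T]]$, and
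likewise of $W(V)$ when $K$ is perfect of characteristic $p$. We give a
short elementary proof that treats the two rings at once. Coherence follows
from Gaussian elimination and one compactness lemma. For the converse, we
attach a series of partial fractions to a chain of balls. A generator of
the ideal of denominators of this series yields a point of every ball.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and earlier work}

Let $V$ be the valuation ring of a nondiscretely valued field $K$. The
question of when $V[[T]]$ is coherent was raised by J{\o}ndrup and Small
\cite{JS}. Their work and that of Anderson and Watkins \cite{AW} show that
the value group must be $\RR$. Kedlaya \cite{Ked} found the same restriction
for the Witt vector ring $W(V)$. Anderson, Kang and Park \cite{AKP} found it
for the GCD property of $V[[T]]$, and showed by an example that it is not
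sufficient, even if $K$ is complete.

Wang \cite{Wang} settled these problems for complete fields with value group
$\RR$. His proof of coherence first treats all the truncations of the ring.
It then lifts solutions of linear equations through the tower of truncations
and applies a finiteness criterion of Bhatt and Scholze
\cite[Lemma~6.14]{BS}. His proof of the converse computes the greatest common
divisor of two infinite products over a maximal immediate extension of $K$,
and shows that it does not descend. For power series this uses roots of unity
and splitting fields. For Witt vectors it uses different products and the
structure theory of quotients by primitive elements. Aouichaoui, Jones and
Wang \cite{AJW} have since removed the completeness hypothesis from the
coherence criterion for $V[[T]]$. They adapt the first of these arguments and
quote the second.

\subsection{Main result}

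We give a simpler proof of the following theorem
\cite[Theorem~1.1]{Wang}.

\begin{theorem}[Wang]\label{thm:main}
Let $V$ be the valuation ring of a complete valued field $K$ with value group
$\RR$. Let $A=V[[T]]$, with $K$ of any characteristic, or let $A=W(V)$, with
$K$ perfect of characteristic $p$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em,itemsep=2pt,topsep=3pt]
\item $K$ is spherically complete;
\item $A$ is coherent;
\item $A$ is a GCD domain.
\end{enumerate}
\end{theorem}

The proof is the same for both rings. It uses no extension of $K$, no
finiteness property of the truncations, and no primality or multiplicity
computation for the factors of an infinite product. The only fact needed
about Witt vectors is the Teichm\"uller expansion.

\subsection{Strategy and organization}

We work inside the discrete valuation ring $B=K[[T]]$ or $B=W(K)$.
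Section~\ref{sec:prelim} sets this up and proves (b)$\Rightarrow$(c).
Section~\ref{sec:coherence} proves (a)$\Rightarrow$(b) by putting a module of
relations in echelon form. Pivots of least value exist by compactness.
Section~\ref{sec:balls} normalizes a chain of balls, and
Section~\ref{sec:fractions} uses it to prove (c)$\Rightarrow$(a).

Several ingredients come from earlier work. Lemma~\ref{lem:compact} is a
case of the classical stability of linear compactness under extensions and
inverse limits \cite{Zel}, and similar stepwise choices occur in
\cite[Propositions~3.2 and~5.1]{Wang}. The identity \eqref{eq:almost} plays
the role of the hypothesis in \cite[Lemma~6.14]{BS}. The link between
spherical completeness and prescribed zeros goes back to Lazard \cite{Laz}.
From \cite{AKP} and \cite[Sections~4--6]{Wang} we take the encoding of a chain
of balls by linear factors, the shape of the products in
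Proposition~\ref{prop:products}, and the idea that the obstruction lies in the
linear coefficient. The two new steps are the direct construction of pivots in
Theorem~\ref{thm:positive} and the Liouville-type series of
Proposition~\ref{prop:series}, which replaces the computation of a greatest
common divisor.

\section{Expansions and denominator ideals}\label{sec:prelim}

Throughout, $v\colon K^\times\to\RR$ is a surjective valuation, $v(0)=\infty$,
and $V$ is the valuation ring. A \emph{ball} is a set
$\{z\in K\mid v(z-z_0)\geq\rho\}$ with $\rho\in\RR$. We call $\rho$ its
\emph{level}. Each point of a ball can serve as its center. The field $K$ is
\emph{spherically complete} if every descending sequence of balls has a common
point. Since levels are real numbers, it is equivalent to ask this of every
chain of balls.

Let $(A,B,\pi)$ be $(V[[T]],K[[T]],T)$ or, for $K$ perfect of characteristic
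$p$, $(W(V),W(K),p)$. For $a\in K$, let $[a]\in B$ be the constant series or
the Teichm\"uller lift. In both cases $B$ is a complete discrete valuation
ring with uniformizer $\pi$ and residue field $K$, and $a\mapsto[a]$ is a
multiplicative section of the reduction map $x\mapsto\bar x$. Every $x\in B$
has a unique expansion
\[
x=\sum_{n\geq0}[x_n]\pi^n,\qquad x_n\in K,
\]
and $x\in A$ if and only if all $x_n$ lie in $V$. (For Witt vectors see
\cite[Chapter~II, \S\S4--6]{Serre}.) Topological terms for $B$ and $B^m$ refer
to the $\pi$-adic topology.

We record three consequences. First,
\begin{equation}\label{eq:basic}
A\cap\pi^kB=\pi^kA,\qquad A/\pi A=V,\qquad A\text{ is closed in }B.
\end{equation}
Hence $A$ is a $\pi$-adically complete domain, and $uA$ is closed in $B$ for
all $u\in B^\times$. Second, if $e_k\in V$ and $v(e_k)=1/k$, then
\begin{equation}\label{eq:almost}
\bigcap_{k\geq1}[e_k]^{-1}A=A,
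\end{equation}
because $[e_k]x=\sum_n[e_kx_n]\pi^n$. Third, since
$[a]+[b]\equiv[a+b]\pmod\pi$, we have
$xy\equiv[x_0y_0]+[x_0y_1+x_1y_0]\pi\pmod{\pi^2}$. Therefore
\[
\lambda\colon B^\times\to(K,+),\qquad \lambda(x)=x_1/x_0,
\]
is a homomorphism. It kills $[K^\times]$ and $1+\pi^2B$, and
\begin{equation}\label{eq:lambda}
\lambda([a]-\pi)=-1/a\quad(a\in K^\times),\qquad
v(\lambda(w))\geq-v(\bar w)\quad(w\in A\cap B^\times).
\end{equation}

The next lemma is the usual complete form of Nakayama's lemma; compare
\cite[Lemma~2.3]{Wang}.

\begin{lemma}\label{lem:nakayama}
Let $M\subseteq A^m$ be a submodule with $M\cap\pi A^m=\pi M$. If the
reductions of $y_1,\dots,y_s\in M$ generate the image of $M$ in $V^m$, then
$y_1,\dots,y_s$ generate $M$.
\end{lemma}

\begin{proof}
By hypothesis $M=\sum_iAy_i+\pi M$. Iterating this for $x\in M$ gives
$r_{in}\in A$ with $x\equiv\sum_i\sum_{n<N}r_{in}\pi^ny_i\pmod{\pi^N}$ for
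all $N$. Thus $x=\sum_i\bigl(\sum_nr_{in}\pi^n\bigr)y_i$.
\end{proof}

Recall that $A$ is coherent if and only if every linear map $A^m\to A$ has
finitely generated kernel. Recall also that a domain is a GCD domain if and
only if $(f)\cap(g)$ is principal for all nonzero $f,g$; a generator is then
$fg/\gcd(f,g)$. For $h\in B$, define the \emph{denominator ideal}
\[
D(h)=\{x\in A\mid xh\in A\}.
\]

\begin{lemma}\label{lem:denominators}
\textup{(i)} If $A$ is a GCD domain, then $D(h)$ is principal for every
$h\in B$.

\textup{(ii)} If $A$ is coherent, then $A$ is a GCD domain.
\end{lemma}

\begin{proof}
If $f,g\in A$ are nonzero and $h=g/f\in B$, then
\begin{equation}\label{eq:intersection}
fA\cap gA=gD(h)\cong D(h).
\end{equation}
For (i), we may assume $h\neq0$ and $D(h)\neq0$. Apply
\eqref{eq:intersection} with $0\neq f\in D(h)$ and $g=fh$.

For (ii), let $f,g\in A$ be nonzero. As $B$ is a valuation ring, we may assume
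$h=g/f\in B$. The ideal $D(h)$ is the first projection of the kernel of
$(x,y)\mapsto gx-fy$, so it is finitely generated. Its image in $V$ is
therefore principal. By \eqref{eq:basic} we have $D(h)\cap\pi A=\pi D(h)$, so
$D(h)$ is principal by Lemma~\ref{lem:nakayama}. Now use
\eqref{eq:intersection}.
\end{proof}

\section{Pivots and coherence}\label{sec:coherence}

\begin{theorem}\label{thm:positive}
If $K$ is spherically complete, then $A$ is coherent.
\end{theorem}

Spherical completeness enters through the following lemma.

\begin{lemma}\label{lem:compact}
If $K$ is spherically complete, then every descending sequence
$C_1\supseteq C_2\supseteq\cdots$ of cosets of closed $A$-submodules of $B^m$
has a common point.
\end{lemma}

\begin{proof}
First, a descending sequence of cosets $b_k+I_k$ of $V$-submodules of $K$ has
a common point. Indeed, unless it is eventually constant, we may pass to a
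strictly decreasing subsequence. Choose $t_k\in I_k\setminus I_{k+1}$. Then
$I_{k+1}\subseteq t_kV\subseteq I_k$, so the ball $b_{k+1}+t_kV$ lies between
the $(k+1)$-st coset and the $k$-th. These balls have a common point.

Now refine the $\pi$-adic filtration of $B^m$ one coordinate at a time. This
gives submodules $B^m=U_0\supset U_1\supset\cdots$ with $U_{nm}=\pi^nB^m$ and
$U_r/U_{r+1}\cong K$. We construct $y_r\in B^m$ such that $y_r+U_r$ meets
every $C_k$, starting from $y_0=0$. Given $y_r$, the images of the sets
$(C_k-y_r)\cap U_r$ in $U_r/U_{r+1}\cong K$ form a descending sequence of
cosets of $V$-submodules. Let $u\in U_r$ lift a common point, and put
$y_{r+1}=y_r+u$. The sequence $(y_r)$ converges. Its limit lies in the closure
of each $C_k$, hence in each $C_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $M$ be the kernel of a linear map $A^m\to A$, and let $L$ be the kernel of
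its extension $B^m\to B$. Then $M=L\cap A^m$ and $M\cap\pi A^m=\pi M$. For
$1\leq j\leq m$ and $c\in K$, say that $x\in B^m$ has \emph{type} $(j,c)$ if
the first $j$ entries of $\bar x\in K^m$ are $0,\dots,0,c$. Consider the ideal
\[
\mathfrak a_j=\{c\in V\mid M\text{ contains a vector of type }(j,c)\}.
\]

We claim that $\mathfrak a_j$ is principal. Assume it is nonzero, and choose
$c\in V$ with $v(c)=\inf v(\mathfrak a_j)$. It suffices to show that
$c\in\mathfrak a_j$. Choose $e_k\in V$ with $v(e_k)=1/k$, and put
\[
C_k=\{x\in L\cap[e_k]^{-1}A^m\mid x\text{ has type }(j,c)\}.
\]
Since $e_kc\in\mathfrak a_j$, some $y\in M$ has type $(j,e_kc)$, and then
$[e_k]^{-1}y\in C_k$. So $C_k$ is a coset of the closed $A$-submodule $H_k$ of
vectors of type $(j,0)$ in $L\cap[e_k]^{-1}A^m$. The $C_k$ descend, so they
have a common point by Lemma~\ref{lem:compact}. By \eqref{eq:almost} this
point lies in $L\cap A^m=M$, and the claim follows.

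Write $\mathfrak a_j=c_jV$ and choose $y_j\in M$ of type $(j,c_j)$. Given
$x\in M$, we can clear the entries of $\bar x$ from left to right by
subtracting $V$-multiples of $\bar y_1,\dots,\bar y_m$. By
Lemma~\ref{lem:nakayama}, the vectors $y_1,\dots,y_m$ generate $M$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} needs nothing more, but the argument also gives
\cite[Theorem~3.1]{Wang}. There $A$ is any $\pi$-adically complete and
separated ring with $\pi$ a nonzerodivisor and $A/\pi A=V$. Let $B$ be the
completion of the discrete valuation ring $A_{(\pi)}$. Then \eqref{eq:basic}
holds, and so do the three lemmas above. Lift $e_k$ to $\epsilon_k\in A$, and
replace $[e_k]^{-1}A$ by the closure $E_k$ of $\sum_{l\geq k}\epsilon_l^{-1}A$.
It remains to check that $E=\bigcap_kE_k$ equals $A$. Since
$\epsilon_k\in(\epsilon_l,\pi)$ for $l\geq k$, we have
$\epsilon_k^nE_k\subseteq A+\pi^nB$ for all $n$. So if $b\in B$ and
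$\pi^nb\in E$, then $e_k^{n+1}\bar b\in V$ for all $k$, whence $\bar b\in V$.
By induction $E\subseteq A+\pi^nB$ for all $n$, and thus $E=A$.
\end{remark}

\section{Ball chains}\label{sec:balls}

The rest of the paper proves the following converse.

\begin{theorem}\label{thm:negative}
If $K$ is complete but not spherically complete, then $D(h)$ is nonprincipal
for some $h\in B$.
\end{theorem}

We begin by putting a chain of balls in a convenient form.

\begin{lemma}\label{lem:chain}
Under the hypotheses of Theorem~\ref{thm:negative}, there are balls
$Z_0\supset Z_1\supset\cdots$ of negative levels $\rho_n$ with empty
intersection, and points $z_n\in Z_n$, such that the elements
$a_i=(z_{i-1}-z_i)^{-1}$ satisfy
\[
v(a_1)>v(a_2)>\cdots>0,\qquad \sum_{i\geq1}i\,v(a_i)<\infty.
\]
\end{lemma}

\begin{proof}
Take a descending sequence of balls $Z_n$ with empty intersection. We may
assume that the levels $\rho_n$ increase strictly. They are bounded above
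because $K$ is complete. After multiplying the balls by a scalar, we have
$\sup\rho_n=0$. After passing to a subsequence, we have
$-2^{-n}\leq\rho_n<0$. Choose $z_n\in Z_n\setminus Z_{n+1}$. Then
$\rho_{i-1}\leq v(z_{i-1}-z_i)<\rho_i$, so
\[
0<-\rho_i<v(a_i)\leq-\rho_{i-1}\leq2^{1-i}.
\]
Both assertions follow.
\end{proof}

\section{Partial fractions and infinite products}\label{sec:fractions}

Keep the data of Lemma~\ref{lem:chain}, and for $i,N\geq1$ put
\[
\xi_i=[a_i]-\pi,\qquad P_N=\xi_1\cdots\xi_N,\qquad
\delta_N=\sum_{i>N}i\,v(a_i).
\]
Thus $\xi_i,P_N\in A\cap B^\times$ and $\delta_N\to0$. By \eqref{eq:lambda},
\begin{equation}\label{eq:telescope}
\lambda(P_N)=-\sum_{i\leq N}1/a_i=z_N-z_0.
\end{equation}
Proposition~\ref{prop:series} constructs $h$ and bounds the values of its
denominators from below. Proposition~\ref{prop:products} supplies denominators
that nearly attain the bound.

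\begin{proposition}\label{prop:series}
There is $h\in B$ such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em,itemsep=2pt,topsep=3pt]
\item $\bigcap_i\xi_iA\subseteq D(h)$;
\item $v(\bar x)\geq v(\bar P_N)$ for all $x\in D(h)$ and all $N\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j<i$, put $t=a_j/a_i$, so that $v(t)>0$. Then
$[t]\xi_i-\xi_j=(1-[t])\pi$. The element $1-[t]$ is a unit of $A$, because it
is a unit modulo $\pi$ and $A$ is complete. Hence the $\xi_i$ are pairwise
comaximal in $A[1/\pi]$.

We take
\[
h=\sum_{i\geq1}\frac{\pi^{n_i}}{\xi_i},
\]
where $0=n_1<n_2<\cdots$ are chosen recursively. Given $n_1,\dots,n_N$, write
the $N$-th partial sum as $h_N=G_N/P_N$ with $G_N\in A$. For $i\leq N$ we have
$G_N\equiv\pi^{n_i}\prod_{j\leq N,\,j\neq i}\xi_j\pmod{\xi_i}$. So in
$A[1/\pi]$ the element $G_N$ is comaximal with each of $\xi_1,\dots,\xi_N$,
and hence with $P_N$. Therefore
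\begin{equation}\label{eq:bezout}
\pi^k=rP_N+sG_N
\end{equation}
for some $k\geq0$ and $r,s\in A$ depending on $N$. Choose
$n_{N+1}>\max(k,n_N)$.

If $x\in\bigcap_i\xi_iA$, then $xh_N\in A$ for all $N$. As $A$ is closed,
$xh\in A$. This proves (i).

Let $x\in D(h)$ and fix $N$. Since $h-h_N\in\pi^{k+1}B$, multiplying
\eqref{eq:bezout} by $x/P_N$ gives
\[
\pi^kx/P_N=rx+s\,xh-sx(h-h_N)\in A+\pi^{k+1}B.
\]
Since $A\cap\pi^kB=\pi^kA$, it follows that $x/P_N\in A+\pi B$. Thus
$\bar x/\bar P_N\in V$, which is (ii).
\end{proof}

\begin{proposition}\label{prop:products}
For every $N\geq1$ there is $F_N\in B^\times\cap\bigcap_i\xi_iA$ with
\[
v(\bar F_N)=v(\bar P_N)+\delta_N,\qquad \lambda(F_N)=z_N-z_0.
\]
\end{proposition}

\begin{proof}
Choose $c\in V$ with $v(c)=\delta_N$, and put
\[
F_N=[c]\,P_N\prod_{i>N}\bigl(1-\pi^i/[a_i]^i\bigr).
\]
The infinite product converges to an element of $1+\pi^2B$. Together with
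\eqref{eq:telescope}, this gives the two formulas. If we stop the product at
$i=n$, we obtain
\[
\Bigl[c\prod_{N<i\leq n}a_i^{-i}\Bigr]\,P_N
\prod_{N<i\leq n}\bigl([a_i]^i-\pi^i\bigr).
\]
The element in the first bracket has value $\delta_n\geq0$, so this expression
lies in $\xi_iA$ for every $i\leq n$. Each $\xi_iA$ is closed, and so contains
$F_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $h$ be as in Proposition~\ref{prop:series}, and suppose that $D(h)=xA$.
By part (i) of that proposition, $F_N=xw_N$ with $w_N\in A$. Both factors are
units of $B$, since $F_N$ is. By part (ii),
\[
v(\bar w_N)=v(\bar P_N)+\delta_N-v(\bar x)\leq\delta_N.
\]
Put $z=z_0+\lambda(x)\in K$. Then
$z_N-z=\lambda(F_N)-\lambda(x)=\lambda(w_N)$, so \eqref{eq:lambda} gives
\[
v(z_N-z)\geq-\delta_N\qquad(N\geq1).
\]
Given $n$, choose $N>n$ with $-\delta_N\geq\rho_n$. This is possible because
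$\rho_n<0$ and $\delta_N\to0$. As $z_N\in Z_n$, we get $z\in Z_n$. So $z$ lies
in every $Z_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:positive} gives (a)$\Rightarrow$(b), and
Lemma~\ref{lem:denominators}(ii) gives (b)$\Rightarrow$(c). Finally,
(c)$\Rightarrow$(a) follows from Lemma~\ref{lem:denominators}(i) and
Theorem~\ref{thm:negative}.
\end{proof}

\begin{remark}
As in \cite[Remark~4.3]{Wang}, completeness of $K$ served only to bound the
levels in Lemma~\ref{lem:chain}. The proof of Theorem~\ref{thm:positive} also
needs only balls of bounded level. Indeed, there $[e_1]H_1\subseteq H_k$, so
at each step of Lemma~\ref{lem:compact} the submodules $I_k\subseteq K$
satisfy $e_1I_1\subseteq I_k\subseteq I_1$. Either they all vanish, or they
share a nonzero element and the $v(t_k)$ are bounded above. Hence for any $K$
with value group $\RR$, complete or not, (b) and (c) hold exactly when every
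descending sequence of balls of bounded level has a common point. For
coherence of $V[[T]]$ this was proved in \cite[Section~3]{AJW}. The argument
here covers $W(V)$ as well.
\end{remark}

\end{document}
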